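\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\hatot}{\,\widehat{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tforall}{\quad\text{for all }}
\allowdisplaybreaks

\begin{document}

\title[Affinization of Novikov bialgebras via the double]
{Affinization of Novikov bialgebras\\ via right commutativity of the double}
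\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Bai and Guo proved that tensoring a Novikov bialgebra with a quadratic
$\ZZ$-graded right Novikov algebra produces a completed Lie bialgebra, and that
the case of Laurent polynomials characterizes Novikov bialgebras. In this paper,
we give a short self-contained proof of both statements. The seven axioms of a
Novikov bialgebra are shown to be the components of one identity, the right
commutativity of its double. A six-term formula relates this identity to the
Jacobi identity on the double of the tensor product. The construction is
immediate from this formula, and the converse follows from a single substitution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper derives the affinization theorem for Novikov bialgebras~\cite{HBG},
together with its converse, from one identity between quadrilinear forms.

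\subsection{Affinization of Novikov algebras and bialgebras}

Let $\bfk$ be a field of characteristic zero. According to Balinsky and
Novikov~\cite{BN}, a binary operation $\circ$ on a vector space $A$ is a Novikov
product exactly when
\[
[at^i,bt^j]=(i\,a\circ b-j\,b\circ a)\,t^{i+j-1}
\]
is a Lie bracket on $A\ot\bfk[t,t^{-1}]$. By the Koszul duality of Ginzburg and
Kapranov~\cite{GK}, one still obtains a Lie algebra from a Novikov algebra when
the Laurent polynomials are replaced by any right Novikov algebra. The main
theorem of Hong, Bai and Guo extends both facts to bialgebras. Its terms are
recalled in Sections~\ref{ss:nov} and~\ref{ss:quad}.

\begin{thm}[{\cite[Theorem~2.23]{HBG}}]\label{thm:main}
Let $A$ be a finite-dimensional vector space with a binary operation $\circ$ and
a linear map $\Delta:A\to A\ot A$. Let $(B,\diamond,(\cdot,\cdot))$ be a quadratic
$\ZZ$-graded right Novikov algebra. Equip $L=A\ot B$ with the bracket and the
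cobracket in Eqs.~\eqref{eq:bracket} and~\eqref{eq:cobracket}.
\begin{enumerate}
\item\label{it:direct} If $(A,\circ,\Delta)$ is a Novikov bialgebra, then
$(L,[\cdot,\cdot],\delta)$ is a completed Lie bialgebra.
\item\label{it:converse} If $B=\bfk[t,t^{-1}]$ as in Example~\ref{ex:laurent} and
$(L,[\cdot,\cdot],\delta)$ is a completed Lie bialgebra, then $(A,\circ,\Delta)$
is a Novikov bialgebra.
\end{enumerate}
\end{thm}

The finite dimension of $A$ is the standing assumption
of~\cite[Sections~2.2 and~2.3]{HBG}.

\subsection{Earlier approaches}

\subsubsection{Direct verification}
The proof in~\cite{HBG} treats the axioms one at a time. The Jacobi identity is
quoted from~\cite{GK}. The co-Jacobi identity is expanded into twelve completed
tensors, which are rewritten and regrouped. The cocycle condition is obtained
from eight auxiliary identities in $B\hatot B$. The converse uses~\cite{BN} and
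five comparisons of coefficients in two further expansions. Analogues of the
theorem have since been found for perm and pre-Lie bialgebras~\cite{LZB},
pre-Novikov bialgebras~\cite{LH}, and Zinbiel and Leibniz bialgebras~\cite{HL}.
There is also a version for Lie conformal bialgebras~\cite{HBG2}.

\subsubsection{Manin triples and cyclic operads}
The work closest to ours is~\cite[Sections~3.1 and~3.2]{HBG}. There Novikov
bialgebras are identified with Manin triples of Novikov algebras, by comparing
the eight equations of a matched pair with the bialgebra axioms in structure
constants. Tensoring such a triple with $B$ and applying~\cite{GK} and
Drinfel'd's correspondence~\cite{CP,Dr} gives Theorem~\ref{thm:main}\,(a) for
finite-dimensional $B$. We take from that work the double $A\oplus A^*$, its
invariance condition and the idea of tensoring it with $B$.

The operadic background of this route is also known. Bai, Dotsenko, Liu and
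Wang~\cite{BDLW} prove that the Novikov operad is cyclic, and outline why
quadratic algebras over Koszul dual cyclic operads have a quadratic Lie algebra
as their tensor product. Ward~\cite[Section~9]{Wa} places the correspondence
between Manin triples and Lie bialgebras in an adjunction between cyclic operads
and dioperads.

\subsection{A proof by two quadrilinear forms}

We form the double $D=A\oplus A^*$ before imposing any axiom on $\circ$ or
$\Delta$. One quadrilinear form $N$ measures the failure of right commutativity
in $D$, and another one $J$ measures the failure of the Jacobi identity in
$D\ot B$. The proof then follows the diagram
\[
\xymatrix@C=3.2cm{
\txt{$A$ is a\\ Novikov bialgebra}
  \ar@{<=>}[r]^-{\text{Prop.~\ref{pro:N}}} &
N=0 \ar@{=>}[d]^-{\text{ Lem.~\ref{lem:key}}}\\
\txt{$A\ot B$ is a completed\\ Lie bialgebra}
  \ar@{<=>}[r]^-{\text{Prop.~\ref{pro:J}}} &
J=0}
\]
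The bottom row is Drinfel'd's classical argument, which we include in order to
cover completed tensor products. Reading the Lie bialgebra axioms as the
components of one alternating form is familiar from the big
bracket~\cite{KS,LR}.

The simplification comes from the other two arrows, which to our knowledge are
new in this form. In the top row, right commutativity of $D$ alone yields each
of the seven axioms exactly once, so that no representations or matched pairs are
needed. The vertical arrow writes $J$ as a linear combination of six values of
$N$. For the Laurent monomials $t^2,1,t^{-1},1$, exactly one of the six
coefficients is nonzero, and this reverses the arrow. None of the results cited
above is used in the proof.

\subsection{Outline of the paper}

In Section~\ref{sec:nov}, we construct the double and establish the top row of
the diagram. In Section~\ref{sec:lie}, we establish the bottom row and the
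six-term formula, and deduce Theorem~\ref{thm:main}. A final example shows that
the converse also holds for a certain three-dimensional algebra $B$.

\section{Novikov bialgebras and their doubles}
\label{sec:nov}

This section reduces the axioms of a Novikov bialgebra to a single identity. The
axioms are recalled in Section~\ref{ss:nov} and the reduction is made in
Section~\ref{ss:double}.

\subsection{Novikov bialgebras}
\label{ss:nov}

\begin{defi}
A vector space with a binary operation $\circ$ is called a {\bf Novikov algebra}
if it is left symmetric and right commutative, that is, if
\begin{align}
(a\circ b)\circ c-a\circ(b\circ c)&=(b\circ a)\circ c-b\circ(a\circ c),
  \label{eq:ls}\\
(a\circ b)\circ c&=(a\circ c)\circ b \label{eq:rc}
\end{align}
hold identically. The opposite of a Novikov algebra is called a
{\bf right Novikov algebra}.
\end{defi}

From now on, $A$ is a finite-dimensional vector space with an arbitrary binary
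operation $\circ$ and an arbitrary linear map $\Delta:A\to A\ot A$. The letters
$a,b,c$ denote elements of $A$, and $f,g$ denote elements of $A^*$. The natural
pairing is written $\la\cdot,\cdot\ra$ in either order, and $A^*$ carries the
operation given by $\la a,f\circ g\ra=\la\Delta(a),f\ot g\ra$. For any operation
denoted by $\circ$, we put $u\star v=u\circ v+v\circ u$. With $\tau$ the flip of
$A\ot A$, we also put
\[
R_a(b)=b\circ a,\qquad S_a(b)=a\star b,\qquad \Delta^+=\Delta+\tau\Delta.
\]

\begin{defi}\label{def:bialg}
We call $(A,\circ,\Delta)$ a {\bf Novikov bialgebra} if $(A,\circ)$ and
$(A^*,\circ)$ are Novikov algebras and, for all $a,b\in A$,
\begin{align}
\Delta(a\circ b)&=(R_b\ot\id)\Delta(a)+(\id\ot S_a)\Delta^+(b),\label{eq:b1}\\
(S_a\ot\id)\Delta(b)+(\id\ot S_b)\tau\Delta(a)
 &=(S_b\ot\id)\Delta(a)+(\id\ot S_a)\tau\Delta(b),\label{eq:b2}\\
(R_a\ot\id)\Delta^+(b)+(\id\ot R_b)\Delta^+(a)
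 &=(R_b\ot\id)\Delta^+(a)+(\id\ot R_a)\Delta^+(b).\label{eq:b3}
\end{align}
\end{defi}

This is~\cite[Definition~2.5]{HBG}. The two coalgebra axioms there are the
transposes of Eqs.~\eqref{eq:ls} and~\eqref{eq:rc} for $A^*$, and in
Eqs.~\eqref{eq:b2} and~\eqref{eq:b3} we have moved the negative terms to the
other side.

\subsection{Characterization by right commutativity of the double}
\label{ss:double}

Extend the natural pairing to the nondegenerate symmetric bilinear form on
$D=A\oplus A^*$ for which $A$ and $A^*$ are isotropic. If $\pi$ denotes the
projection onto $A^*$, then
\begin{equation}\label{eq:split}
\la u,v\ra=\la u,\pi v\ra+\la v,\pi u\ra\tforall u,v\in D.
\end{equation}

\begin{defi}
The {\bf double} of $(A,\circ,\Delta)$ is the space $D$ with the operation
$\circ$ which extends those of $A$ and $A^*$ and has the mixed products
determined by
\begin{equation}\label{eq:mixed}
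\begin{aligned}
\la a\circ f,b\ra&=-\la f,a\star b\ra,&\qquad
\la a\circ f,g\ra&=\la a,g\circ f\ra,\\
\la f\circ a,g\ra&=-\la a,f\star g\ra,&
\la f\circ a,b\ra&=\la f,b\circ a\ra.
\end{aligned}
\end{equation}
\end{defi}

Note that this definition is symmetric in $A$ and $A^*$.

\begin{lem}
For all $u,v,w\in D$, we have
\begin{equation}\label{eq:invD}
\la u\circ v,w\ra=-\la v,u\star w\ra=\la w\circ v,u\ra.
\end{equation}
\end{lem}

\begin{proof}
We may take each argument in $A$ or $A^*$ and, by symmetry, at least two of them
in $A$. If all three are in $A$, then all terms vanish. Up to interchanging $u$
and $w$, this leaves $(u,v,w)=(a,f,b)$, which is in Eq.~\eqref{eq:mixed}, and
$(u,v,w)=(a,b,f)$. In the latter case, the outer terms equal
$\la f,a\circ b\ra$ and the middle one is
$\la f,a\star b\ra-\la f,b\circ a\ra=\la f,a\circ b\ra$.
\end{proof}

Define a quadrilinear form on $D$ by
\begin{equation}\label{eq:N}
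N(u,v,w,z)=\la u\circ v,w\circ z\ra-\la u\circ z,w\circ v\ra.
\end{equation}
It is skewsymmetric in the left factors $u,w$ and in the right factors $v,z$.
Isolating $w$ or $z$ by Eq.~\eqref{eq:invD} gives
\begin{equation}\label{eq:N2}
N(u,v,w,z)=\la (u\circ v)\circ z-(u\circ z)\circ v,\,w\ra
=\la u\star(w\circ v)-w\star(u\circ v),\,z\ra.
\end{equation}
In particular, $N=0$ means that $D$ is right commutative.

\begin{pro}\label{pro:N}
The triple $(A,\circ,\Delta)$ is a Novikov bialgebra if and only if $N=0$.
\end{pro}

\begin{proof}
Take each argument of $N$ in $A$ or $A^*$. Say that the arguments have type
$(i,j)$ if $i$ left factors and $j$ right factors are taken in $A^*$. By
skewsymmetry, it suffices to consider one arrangement of each of the nine types.
On the types $(0,0)$ and $(2,2)$, the form $N$ vanishes because $A$ and $A^*$ are
isotropic subalgebras.

For the types $(1,0)$ and $(0,1)$, Eq.~\eqref{eq:N2} reads
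\begin{align*}
N(a,b,f,c)&=\la(a\circ b)\circ c-(a\circ c)\circ b,\,f\ra,\\
N(a,c,b,f)&=\la a\circ(b\circ c)+(b\circ c)\circ a
   -b\circ(a\circ c)-(a\circ c)\circ b,\,f\ra.
\end{align*}
The vanishing of the first line is Eq.~\eqref{eq:rc}. Given Eq.~\eqref{eq:rc},
the vanishing of the second is Eq.~\eqref{eq:ls}. So $N$ vanishes on these two
types if and only if $A$ is a Novikov algebra. By symmetry, it vanishes on the
types $(1,2)$ and $(2,1)$ if and only if $A^*$ is a Novikov algebra.

For the last three types, note from Eq.~\eqref{eq:mixed} that
$\pi(a\circ f)=-fS_a$ and $\pi(f\circ a)=fR_a$, where juxtaposition is
composition of maps. Hence Eqs.~\eqref{eq:split} and~\eqref{eq:mixed} give
\begin{align*}
\la a\circ g,f\circ b\ra
 &=\la a,(fR_b)\circ g\ra+\la b,f\star(gS_a)\ra\\
 &=\la (R_b\ot\id)\Delta(a)+(\id\ot S_a)\Delta^+(b),\,f\ot g\ra,\\
-\la a\circ f,b\circ g\ra
 &=\la b,(fS_a)\circ g\ra+\la a,(gS_b)\circ f\ra\\
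 &=\la (S_a\ot\id)\Delta(b)+(\id\ot S_b)\tau\Delta(a),\,f\ot g\ra,\\
-\la f\circ a,g\circ b\ra
 &=\la b,(fR_a)\star g\ra+\la a,f\star(gR_b)\ra\\
 &=\la (R_a\ot\id)\Delta^+(b)+(\id\ot R_b)\Delta^+(a),\,f\ot g\ra.
\end{align*}
The equation $N(a,b,f,g)=0$ of type $(1,1)$ says that the first quantity equals
$\la\Delta(a\circ b),f\ot g\ra$, which is Eq.~\eqref{eq:b1}. The equations
$N(a,f,b,g)=0$ and $N(f,a,g,b)=0$ of types $(0,2)$ and $(2,0)$ say that the
second and the third quantities are symmetric in $a,b$. These are
Eqs.~\eqref{eq:b2} and~\eqref{eq:b3} respectively.
\end{proof}

\begin{rmk}\label{rk:auto}
By Eq.~\eqref{eq:N2}, any right commutative algebra with a nondegenerate
symmetric form satisfying Eq.~\eqref{eq:invD} is also left symmetric. Moreover,
Eq.~\eqref{eq:invD} forces Eq.~\eqref{eq:mixed}. Thus Proposition~\ref{pro:N}
recovers the equivalence between Novikov bialgebras and Manin triples of Novikov
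algebras in~\cite[Corollary~3.13]{HBG}.
\end{rmk}

\section{Completed Lie bialgebras from Novikov bialgebras}
\label{sec:lie}

This section contains the proof of Theorem~\ref{thm:main}.
Section~\ref{ss:quad} recalls the remaining notions from~\cite{HBG}.
Section~\ref{ss:jacobi} expresses the Lie bialgebra axioms by a form $J$, and
Section~\ref{ss:main} compares $J$ with $N$.

\subsection{Quadratic right Novikov algebras and completed Lie bialgebras}
\label{ss:quad}

\begin{defi}
Let $(B=\oplus_{i\in\ZZ}B_i,\diamond)$ be a right Novikov algebra with
$\dim B_i<\infty$ and $B_i\diamond B_j\subset B_{i+j}$. Let $(\cdot,\cdot)$ be a
nondegenerate symmetric bilinear form on $B$ such that, for a fixed $m\in\ZZ$,
one has $(B_i,B_j)=0$ unless $i+j+m=0$. If
\begin{equation}\label{eq:invB}
(x\diamond y,z)=-(x,y\diamond z+z\diamond y)\tforall x,y,z\in B,
\end{equation}
then $B$ is called a {\bf quadratic $\ZZ$-graded right Novikov algebra}.
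\end{defi}

\begin{ex}\label{ex:laurent}
The Laurent polynomials form such an algebra, with
\[
B_i=\bfk t^{i+1},\qquad t^i\diamond t^j=it^{i+j-1},\qquad
(t^i,t^j)=\delta_{i+j+1,0}.
\]
\end{ex}

For a graded space $V=\oplus_{i\in\ZZ}V_i$, put
$V\hatot V=\prod_{i,j}V_i\ot V_j$, and likewise for three factors. The flip
$\widehat\tau$ and tensor products of maps act on these formal sums term by term.

\begin{defi}
Let $L$ be a $\ZZ$-graded space with a Lie bracket, and let
$\delta:L\to L\hatot L$ be a linear map with $\widehat\tau\delta=-\delta$. Write
$X\cdot r=(\ad_X\hatot\id+\id\hatot\ad_X)r$. We call
$(L,[\cdot,\cdot],\delta)$ a {\bf completed Lie bialgebra} if, for all
$X,Y\in L$,
\begin{align}
(\id\hatot\delta)\delta(X)-(\widehat\tau\hatot\id)(\id\hatot\delta)\delta(X)
 -(\delta\hatot\id)\delta(X)&=0,\label{eq:cojacobi}\\
\delta([X,Y])-X\cdot\delta(Y)+Y\cdot\delta(X)&=0.\label{eq:cocycle}
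\end{align}
\end{defi}

Fix a quadratic $\ZZ$-graded right Novikov algebra $B$. Its form pairs $B_i$
perfectly with $B_{-i-m}$, and so identifies $B\hatot B$ with the full linear
dual of $B\ot B$. Hence there is a unique map $\Delta_B:B\to B\hatot B$ with
$(\Delta_B(x),y\ot z)=(x,y\diamond z)$. The operations on $L=A\ot B$ in
Theorem~\ref{thm:main} are
\begin{align}
[a\ot x,b\ot y]&=(a\circ b)\ot(x\diamond y)-(b\circ a)\ot(y\diamond x),
  \label{eq:bracket}\\
\delta(a\ot x)&=(\id-\widehat\tau)\big(\Delta(a)\bullet\Delta_B(x)\big),
  \label{eq:cobracket}
\end{align}
where $L_i=A\ot B_i$ and $(b\ot c)\bullet(y\ot z)=(b\ot y)\ot(c\ot z)$, extended
term by term.

\subsection{Characterization by the Jacobi identity of the double}
\label{ss:jacobi}

On $D\ot B$, define a product, a bracket and a symmetric bilinear form by
\begin{gather*}
(u\ot x)(v\ot y)=(u\circ v)\ot(x\diamond y),\qquad [X,Y]=XY-YX,\\
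\la u\ot x,v\ot y\ra=\la u,v\ra\,(x,y).
\end{gather*}
Then $D\ot B$ is the direct sum of the isotropic subalgebras $L$ and
$L'=A^*\ot B$, and the bracket on $L$ is that of Eq.~\eqref{eq:bracket}.
Eq.~\eqref{eq:split} holds in $D\ot B$, with $\pi$ the projection onto $L'$. The
form identifies each completed tensor power of $L$ with the linear dual of the
corresponding tensor power of $L'$. In these terms, Eq.~\eqref{eq:cobracket} is
\begin{equation}\label{eq:transpose}
\la\delta(X),F\ot G\ra=\la X,[F,G]\ra\tforall X\in L,\ F,G\in L'.
\end{equation}
In particular, $\delta(L_i)\subset\prod_{j+k=i-m}L_j\ot L_k$. Since each $\ad_X$
is a finite sum of homogeneous maps, every component of
Eqs.~\eqref{eq:cojacobi} and~\eqref{eq:cocycle} is a finite sum. We may therefore
test these equations by pairing them term by term with tensors from $L'$.

\begin{lem}\label{lem:inv}
For all $X_1,X_2,X_3\in D\ot B$, we have
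$\la[X_1,X_2],X_3\ra=\la X_1,[X_2,X_3]\ra$.
\end{lem}

\begin{proof}
Let $X_i=u_i\ot x_i$. For $\{i,j,k\}=\{1,2,3\}$, put
$p_i=\la u_j\circ u_i,u_k\ra$ and $q_i=(x_i\diamond x_j,x_k)$. By
Eqs.~\eqref{eq:invD} and~\eqref{eq:invB}, these scalars do not depend on the
order of $j,k$, and $p_1+p_2+p_3=q_1+q_2+q_3=0$. Hence
\[
\la[X_1,X_2],X_3\ra=p_2q_1-p_1q_2=p_3q_2-p_2q_3=\la[X_2,X_3],X_1\ra.\qedhere
\]
\end{proof}

Define a quadrilinear form on $D\ot B$ by the following two expressions, which
agree by Lemma~\ref{lem:inv}:
\begin{equation}\label{eq:J}
\begin{split}
J(X,Y,Z,W)&=\la[[X,Y],Z]+[[Y,Z],X]+[[Z,X],Y],\,W\ra\\
&=\la[X,Y],[Z,W]\ra+\la[Y,Z],[X,W]\ra+\la[Z,X],[Y,W]\ra.
\end{split}
\end{equation}
Expanding the commutators in the second line and using the symmetry of the form,
we get
\begin{equation}\label{eq:alt}
2J(X_1,X_2,X_3,X_4)=\sum_{\sigma\in \mathfrak{S}_4}\sgn(\sigma)\,
\la X_{\sigma(1)}X_{\sigma(2)},X_{\sigma(3)}X_{\sigma(4)}\ra.
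\end{equation}
Thus $J$ is alternating.

\begin{pro}\label{pro:J}
The triple $(L,[\cdot,\cdot],\delta)$ is a completed Lie bialgebra if and only if
$J=0$.
\end{pro}

\begin{proof}
The bracket and $\delta$ are skewsymmetric by construction. Let $X,Y,Z\in L$ and
$F,G,H\in L'$. Since $J$ is alternating and vanishes on $L$ and on $L'$, there
are three cases to consider.

The vanishing of all $J(X,Y,Z,F)$ is the Jacobi identity of $L$.

By Eq.~\eqref{eq:transpose}, the left side of Eq.~\eqref{eq:cojacobi} pairs with
$F\ot G\ot H$ to give
\[
\la X,\,[F,[G,H]]-[G,[F,H]]-[[F,G],H]\ra=-J(F,G,H,X).
\]

Finally, Lemma~\ref{lem:inv} gives $\la\ad_X(Z),F\ra=\la Z,\pi[F,X]\ra$, and so
\begin{align*}
\la X\cdot\delta(Y),F\ot G\ra
&=\la Y,\,[\pi[F,X],G]+[F,\pi[G,X]]\ra\\
&=\la[G,Y],\pi[F,X]\ra-\la[F,Y],\pi[G,X]\ra.
\end{align*}
Subtract the same equation with $X$ and $Y$ interchanged, and apply
Eq.~\eqref{eq:split}. It follows that the left side of Eq.~\eqref{eq:cocycle}
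pairs with $F\ot G$ to give
\[
\la[X,Y],[F,G]\ra-\la[G,Y],[F,X]\ra+\la[F,Y],[G,X]\ra=J(X,Y,F,G).\qedhere
\]
\end{proof}

\subsection{The affinization theorem and its converse}
\label{ss:main}

The left multiplications of $B$ commute with one another, by the opposite of
Eq.~\eqref{eq:rc}. They are also self-adjoint, since the right side of
Eq.~\eqref{eq:invB} is symmetric in $y,z$. Therefore
\[
(x_1\diamond x_2,x_3\diamond x_4)=(x_2,x_1\diamond(x_3\diamond x_4))
\]
is symmetric in $x_1,x_3$. By the symmetry of the form, it is then symmetric in
$x_2,x_4$ as well. These are the two pairs of positions in which $N$ is
skewsymmetric. So for fixed $u_1,\dots,u_4\in D$ and $x_1,\dots,x_4\in B$, and
for $\sigma\in\mathfrak{S}_4$, the scalars
\[
N_I=\sgn(\sigma)\,N(u_{\sigma(1)},u_{\sigma(2)},u_{\sigma(3)},u_{\sigma(4)}),
\qquad
Q_I=(x_{\sigma(1)}\diamond x_{\sigma(2)},x_{\sigma(3)}\diamond x_{\sigma(4)})
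\]
depend only on the set $I=\{\sigma(1),\sigma(3)\}$.

\begin{lem}\label{lem:key}
With $I$ running over the six two-element subsets of $\{1,2,3,4\}$, we have
\begin{equation}\label{eq:key}
J(u_1\ot x_1,u_2\ot x_2,u_3\ot x_3,u_4\ot x_4)=\sum_I N_IQ_I.
\end{equation}
\end{lem}

\begin{proof}
In Eq.~\eqref{eq:alt}, the term of a permutation $\sigma$ with
$\{\sigma(1),\sigma(3)\}=I$ is
\[
\sgn(\sigma)\,
\la u_{\sigma(1)}\circ u_{\sigma(2)},u_{\sigma(3)}\circ u_{\sigma(4)}\ra\,Q_I.
\]
The four such permutations fall into two pairs under the interchange of
$\sigma(2)$ and $\sigma(4)$. By Eq.~\eqref{eq:N}, each pair contributes $N_IQ_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(\ref{it:direct}). If $(A,\circ,\Delta)$ is a Novikov bialgebra, then $N=0$ by
Proposition~\ref{pro:N}. Hence $J=0$ by Lemma~\ref{lem:key}, and $L$ is a
completed Lie bialgebra by Proposition~\ref{pro:J}.

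\smallskip\noindent
(\ref{it:converse}). By Proposition~\ref{pro:J}, we have $J=0$. Take
$(x_1,x_2,x_3,x_4)=(t^2,1,t^{-1},1)$. Since $1\diamond B=0$, we have $Q_I=0$
unless $I=\{1,3\}$, while $Q_{\{1,3\}}=(2t,-t^{-2})=-2$. Thus Eq.~\eqref{eq:key}
becomes
\[
0=-2N(u_1,u_2,u_3,u_4)\tforall u_1,u_2,u_3,u_4\in D.
\]
By Proposition~\ref{pro:N}, $(A,\circ,\Delta)$ is a Novikov bialgebra.
\end{proof}

We close with a by-product of Eq.~\eqref{eq:key}: finite-dimensional Lie
bialgebras already suffice to characterize Novikov bialgebras.

\begin{ex}
Let $B$ have a basis $e_0,e_1,e_2$, with $e_i$ of degree $i$. Let the nonzero
products and the nonzero values of the symmetric form on this basis be
\begin{gather*}
e_0\diamond e_i=e_i\ \ (i=0,1,2),\quad e_1\diamond e_0=-\tfrac12e_1,\quad
e_1\diamond e_1=e_2,\quad e_2\diamond e_0=-2e_2,\\
(e_0,e_2)=(e_2,e_0)=1,\qquad (e_1,e_1)=-2.
\end{gather*}
This is the opposite of the algebra of type (D6) in the classification of Dong
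and Hong~\cite[Section~3]{DH}. Eq.~\eqref{eq:invB} holds on the triples of total
degree $2$ by inspection, and is trivial on the others. The left multiplications
commute, since that of $e_0$ is the identity and $B_3=0$. By
Remark~\ref{rk:auto}, applied to the opposite algebra, $B$ is a quadratic
$\ZZ$-graded right Novikov algebra.

Suppose that $A\ot B$ is a Lie bialgebra, so that $J=0$. Fix $u_1,\dots,u_4\in D$
and let $s$ be the sum of the six scalars $N_I$. Given $I$ with complement $I^c$,
take $x_i=e_1$ for $i\in I$ and $x_i=e_0$ for $i\in I^c$. Then $Q_I=-\frac12$,
$Q_{I^c}=-2$, and the other four coefficients equal $1$. So Eq.~\eqref{eq:key}
gives
\[
\tfrac32N_I+3N_{I^c}=s.
\]
Comparing this with the equation for $I^c$, we find $N_I=\frac29s$ for every $I$.
Summing over $I$ gives $s=\frac43s$. Hence $s=0$ and $N=0$. Therefore, for this
three-dimensional $B$, the space $A\ot B$ is a Lie bialgebra if and only if
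$(A,\circ,\Delta)$ is a Novikov bialgebra.
\end{ex}

\end{document}
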